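\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vare}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\mathbb S}
\newcommand{\CD}{\mathcal D}
\newcommand{\BH}{\mathbf H}
\newcommand{\BK}{\mathbf K}
\newcommand{\BL}{\mathbf L}
\newcommand{\BR}{\mathbf R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A non-elliptic transmission condition]{On the spectrum of the
Laplacian on a cylinder with a non-elliptic transmission condition}
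\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rozenblum and Solomyak described the spectrum of the self-adjoint
realizations of the Laplacian on a cylinder under a transmission
condition which is not elliptic when the coupling parameter $\a$
exceeds $1$. We give a short elementary proof of their theorem. One
estimate for finitely supported solutions of a three-term recurrence
replaces the analysis of degenerate pseudodifferential operators. It
shows that the resolvent of every realization differs from the free
resolvent by a trace class operator. This also improves the bound for
the counting function of the negative eigenvalues from
$O(t^{2+\vare})$ to $O(t)$.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Smilansky's model of an irreversible quantum graph \cite{Sm} leads to
a differential operator in two variables whose spectrum changes
abruptly when a parameter in a transmission condition passes a critical
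value. The model was analyzed by Solomyak \cite{So}, Naboko and
Solomyak \cite{NS}, and Evans and Solomyak \cite{ES}, by means of
separation of variables, Jacobi matrices and scattering theory. Later
developments are surveyed in \cite{Ex}.

A related family $\BL_\a$ on a cylinder, also due to Smilansky, is the
subject of the paper \cite{RS} by Rozenblum and Solomyak. For $\a>1$
the problem loses ellipticity at four points of the interface and has
many self-adjoint realizations. The main result of \cite{RS},
Theorem~6.3, concerns an arbitrary realization. Its essential spectrum
is $[0,\infty)$. Its absolutely continuous (a.c.) spectrum is that of
the free Laplacian $\BL_0$, with the same multiplicity. Its negative
eigenvalues are unbounded from below, and for fixed $t_0>0$ the
interval $(-t,-t_0)$ contains $O(t^{2+\vare})$ of them.

The proof in \cite{RS}, which is the only one known to us, works on the
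whole domain of the realization. This domain contains singular
functions, so the boundary values have to be treated as distributions.
They satisfy a degenerate pseudodifferential equation, for which an
{\it a priori} estimate in Sobolev spaces of negative order is derived.
The outcome is the bound $O(n^{-1/2+\vare})$ for the singular numbers
of the difference of resolvents. Since this is too weak for the trace
class scattering theory, further estimates are then made for the cubes
of the resolvents.

In the present paper we avoid the singular functions altogether. Up to
an operator of rank at most two, the resolvent is determined by the
functions with \emph{finitely many} Fourier modes. Their boundary
values satisfy a three-term recurrence and vanish for large $|n|$, so
the recurrence can be summed from infinity. This gives the gain which
is not available on the whole domain: the $n$-th boundary value is
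$O(|n|^{-1})$, whereas for the singular solutions it is of order
$|n|^{-1/2}$. As a result, the difference of resolvents becomes a sum
of rank one operators with norms $O(|n|^{-3/2})$. It is therefore of
trace class, and the theorem follows at once, with the better bound
$O(t)$.

The Fourier reduction, the recurrence and the quadratic form used below
come from \cite{RS}, as does the idea of counting eigenvalues at a
negative regular point. Rescaling a recurrence and summing it from
infinity is the classical way to construct Jost solutions, see, e.g.,
\cite{Y2}. For Jacobi operators in the limit circle case, the link
between such sums and the minimal domain appears in
\cite[section 2]{Y1}. We use no results of these papers. The proof,
given in sections \ref{pre}--\ref{spec}, relies only on the general
theorems of Weyl and of Kuroda -- Birman, which are recalled in
section \ref{spec}. Section \ref{compl} contains two complements which
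are not needed for it.

\section{The operator. Reduction to a recurrence}\label{pre}

Throughout the paper $\a>1$. On the cylinder $\Om=\R\times\Sq^1$ we
consider $-\Delta$ on functions $U(x,y)$ which are continuous across
the circle $x=0$ and satisfy
\begin{equation}\label{trans}
U'_x(0+,y)-U'_x(0-,y)=i\a\bigl(U'_y(0,y)\cos y+(U(0,y)\cos y)'_y\bigr).
\end{equation}
We write $U\sim\{u_n\}$ for
$U=(2\pi)^{-1/2}\sum_{n\in\Z}u_n(x)e^{iny}$, so that
$\|U\|^2=\sum\|u_n\|^2$. Norms without a subscript are $L^2$-norms or
operator norms. Put
\[
[u']=u'(0+)-u'(0-),\qquad
(Jw)_n=(n+\tfrac12)w_{n+1}+(n-\tfrac12)w_{n-1}.
\]
The matrix $J$ is real and symmetric, and \eqref{trans} reads
\begin{equation}\label{jump}
[u_n']=-\a(Jw)_n,\qquad\text{where } w_n=u_n(0),\quad n\in\Z.
\end{equation}
The minimal operator is the same as in \cite[section 3]{RS}.

\begin{defn}
A \emph{finite system} is a sequence $\{u_n\}_{n\in\Z}$ of continuous
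functions on $\R$, of class $H^2$ on each of the half-lines $\R_\pm$,
with only finitely many non-zero terms. The set $\CD^\bullet_\a$
consists of all $U\sim\{u_n\}$ such that $\{u_n\}$ is a finite system
satisfying \eqref{jump}. On this set
\[
\BL^\bullet_\a U\sim\{-u_n''+n^2u_n\},\qquad x\ne0.
\]
\end{defn}

The set $\CD^\bullet_\a$ is dense in $L^2(\Om)$, since it contains all
finite systems vanishing near $x=0$. Integration by parts and
\eqref{jump} give
\begin{equation}\label{form}
(\BL^\bullet_\a U,U)=\sum_n\bigl(\|u_n'\|^2+n^2\|u_n\|^2\bigr)
-\a\sum_n(2n+1)\re(w_{n+1}\overline{w_n}).
\end{equation}
Thus $\BL^\bullet_\a$ is symmetric. It commutes with the conjugation
$\{u_n\}\mapsto\{\overline{u_n}\}$ and so has self-adjoint extensions.
We let $\hat\BL_\a$ be any one of them. It will be compared with the
Laplacian $\BL_0$ on $H^2(\Om)$, that is, with the orthogonal sum of
the operators $-d^2/dx^2+n^2$ on $H^2(\R)$. The spectrum of $\BL_0$ is
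purely a.c. and equals $[0,\infty)$.

Any finite system $\{\varphi_n\}$ can be corrected so as to satisfy
\eqref{jump}, without changing the values $w_n=\varphi_n(0)$. Namely,
for $\vare>0$ set
\begin{equation}\label{corr}
u_n=\varphi_n+\beta_n|x|e^{-|x|/\vare},\qquad
2\beta_n=-[\varphi_n']-\a(Jw)_n.
\end{equation}
Then $U\sim\{u_n\}$ lies in $\CD^\bullet_\a$, and $u_n\to\varphi_n$ in
$H^1(\R)$ as $\vare\to0$. In particular, every finitely supported
sequence $w$ comes from some $U\in\CD^\bullet_\a$.

Fix $\L\in\C\setminus[0,\infty)$. Below, $C$ denotes various constants
depending only on $\a$ and $\L$. Put
\[
\ka_n=\sqrt{n^2-\L},\quad\re\ka_n>0,\qquad e_n(x)=e^{-\ka_n|x|}.
\]
Then, as $|n|\to\infty$,
\begin{equation}\label{kappa}
\ka_n=|n|\bigl(1+O(n^{-2})\bigr),\qquad
\|e_n\|=(\re\ka_n)^{-1/2}=O(|n|^{-1/2}).
\end{equation}
If $u$ is continuous and of class $H^2$ on $\R_\pm$, two integrations
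by parts show that
\begin{equation}\label{green}
\int_{\R\setminus\{0\}}(-u''+\ka_n^2u)\,e_n\,dx=[u']+2\ka_nu(0).
\end{equation}
Hence, for $U\in\CD^\bullet_\a$ and
$F=(\BL^\bullet_\a-\L)U\sim\{f_n\}$ we have the recurrence
\begin{equation}\label{rec}
2\ka_nw_n-\a(Jw)_n=g_n,\qquad g_n:=\int_\R f_ne_n\,dx.
\end{equation}
By \eqref{kappa}, its right-hand side satisfies
\begin{equation}\label{g}
|g_n|\le C|n|^{-1/2}\|f_n\|,\qquad n\ne0.
\end{equation}

\section{Two properties of the minimal operator}\label{min}

\begin{lem}\label{defect}
The orthogonal complement of $\Ran(\BL^\bullet_\a-\L)$ has dimension at
most two.
\end{lem}

\begin{proof}
Let $V\sim\{v_n\}$ be orthogonal to this range. Fix $n$, take
$f\in L^2(\R)$ with $\int fe_n\,dx=0$, and let $u\in H^2(\R)$ solve
$-u''+\ka_n^2u=f$. By \eqref{green}, $u(0)=0$. So
$u(x)e^{iny}\in\CD^\bullet_\a$, and therefore
$\int f\overline{v_n}\,dx=0$. This means that $\overline{v_n}=b_ne_n$
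for some number $b_n$. Now \eqref{rec} and the symmetry of $J$ give,
for all $U\in\CD^\bullet_\a$,
\[
0=\bigl((\BL^\bullet_\a-\L)U,V\bigr)=\sum_nb_ng_n
=\sum_nw_n\bigl(2\ka_nb_n-\a(Jb)_n\bigr).
\]
Here $w$ is an arbitrary finitely supported sequence, so
$2\ka_nb_n=\a(Jb)_n$ for all $n$. As $n\pm\frac12\ne0$, the sequence
$b$ is determined by $b_0$ and $b_1$.
\end{proof}

\begin{lem}\label{unb}
The operator $\BL^\bullet_\a$ is not bounded from below.
\end{lem}

\begin{proof}
Take $\varphi_n=e^{-n|x|}$ for $1\le n\le m$ and $\varphi_n=0$
otherwise, and define $U$ by \eqref{corr}. By \eqref{form}, for any
$c>0$
\[
\lim_{\vare\to0}\bigl((\BL^\bullet_\a U,U)+c\|U\|^2\bigr)
=m(m+1)-\a(m^2-1)+c\sum_{n=1}^m\frac1n .
\]
Since $\a>1$, this is negative for large $m$.
\end{proof}

\begin{rem}
This is a modification of \cite[Remark 4.3]{RS}. The trial function
there has two modes, which suffices only for $\a>2$.
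\end{rem}

\section{An a priori estimate. The spectrum}\label{spec}

The following lemma is the heart of the proof.

\begin{lem}\label{key}
There are constants $C$ and $N$, depending only on $\a$ and $\L$, such
that for all $U\in\CD^\bullet_\a$
\begin{equation}\label{apriori}
|u_n(0)|\le C|n|^{-1}\|(\BL^\bullet_\a-\L)U\|,\qquad |n|\ge N.
\end{equation}
\end{lem}

\begin{proof}
We use only the recurrence in \eqref{rec} and the bound \eqref{g}. The
recurrence is preserved when $w_n,g_n$ are replaced by
$(-1)^nw_{-n},(-1)^ng_{-n}$, so it is enough to treat $n>0$. Define
$\theta\in(0,\pi/2)$ by $\cos\theta=\a^{-1}$ and put
\[
z_n=\sqrt n\,w_n,\qquad M_n=\max_{k\ge n}|z_k|,\qquad n\ge1.
\]
The sequence $z$ is finitely supported, so $M_n<\infty$. For $k\ge2$,
the $k$-th equation \eqref{rec} divided by $-\a\sqrt k$ is
\[
\frac{k+\frac12}{\sqrt{k(k+1)}}\,z_{k+1}
-2\cos\theta\,\frac{\ka_k}{k}\,z_k
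+\frac{k-\frac12}{\sqrt{k(k-1)}}\,z_{k-1}=-\frac{g_k}{\a\sqrt k}.
\]
All three fractions on the left are $1+O(k^{-2})$, by \eqref{kappa} and
because $(k\pm\frac12)^2=k(k\pm1)+\frac14$. In view of \eqref{g}, the
numbers $r_k=z_{k+1}-2z_k\cos\theta+z_{k-1}$ therefore satisfy
\begin{equation}\label{r}
|r_k|\le C\bigl(k^{-2}M_{k-1}+k^{-1}\|f_k\|\bigr),\qquad k\ge2.
\end{equation}
Next, since $z$ is finitely supported,
\begin{equation}\label{volt}
z_n\sin\theta=\sum_{k>n}r_k\sin\bigl((k-n)\theta\bigr),\qquad n\ge1.
\end{equation}
Indeed, for $j\ge1$ the coefficient of $z_{n+j}$ on the right is
$\sin(j-1)\theta-2\cos\theta\sin j\theta+\sin(j+1)\theta=0$. From
\eqref{volt}, \eqref{r}, the bound $\sum_{k>n}k^{-2}\le n^{-1}$ and the
Cauchy inequality we get
\[
M_n\le\frac1{\sin\theta}\sum_{k>n}|r_k|
\le C_1\bigl(n^{-1}M_n+n^{-1/2}\|F\|\bigr),\qquad C_1=C_1(\a,\L).
\]
For $n\ge2C_1$ this yields $M_n\le2C_1n^{-1/2}\|F\|$, and so
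$|w_n|\le2C_1n^{-1}\|F\|$.
\end{proof}

\begin{prop}\label{trace}
Let $\L\notin[0,\infty)$ be a regular point of $\hat\BL_\a$. Then the
difference $\BK=\hat\BR_\a-\BR_0$ of the resolvents
$\hat\BR_\a=(\hat\BL_\a-\L)^{-1}$ and $\BR_0=(\BL_0-\L)^{-1}$ is of
trace class.
\end{prop}

\begin{proof}
Let $Q$ be the orthogonal projection onto the closure of
$\Ran(\BL^\bullet_\a-\L)$, and let $P_n$ be the projection onto the
$n$-th Fourier mode. By Lemma \ref{defect}, $\BK(I-Q)$ has rank at most
two, so we only have to consider $\BK Q$.

Let $F=(\BL^\bullet_\a-\L)U$ with $U\in\CD^\bullet_\a$. Then
$\hat\BR_\a F=U$, whichever extension was chosen. Write
$\BR_0F\sim\{v_n\}$. By \eqref{green}, $v_n(0)=g_n/(2\ka_n)$. The
function $u_n-v_n\in L^2(\R)$ is continuous and solves $u''=\ka_n^2u$
for $x\ne0$. Hence it is a multiple of $e_n$, and
\[
\BK F\sim\Bigl\{\Bigl(w_n-\frac{g_n}{2\ka_n}\Bigr)e_n\Bigr\}.
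\]
Such $F$ are dense in $\Ran Q$. Thus each of the bounded operators
$P_n\BK Q$ has rank at most one, and by \eqref{apriori}, \eqref{g} and
\eqref{kappa},
\[
\|P_n\BK Q\|\le C|n|^{-3/2},\qquad|n|\ge N.
\]
For an operator of rank one the trace norm equals the operator norm.
So the series $\BK Q=\sum_nP_n\BK Q$ converges in the trace norm.
\end{proof}

We recall two classical facts about self-adjoint operators $A,B$ in a
Hilbert space. If $(A-i)^{-1}-(B-i)^{-1}$ is compact, then $A$ and $B$
have the same essential spectrum (Weyl's theorem,
\cite[Theorem XIII.14]{ReS}). If this difference is of trace class,
then the a.c. parts of $A$ and $B$ are unitarily equivalent (the
Kuroda -- Birman theorem, \cite[Theorem XI.9]{ReS}). We can now prove
the main theorem.

\begin{thm}\label{main}
Let $\a>1$ and let $\hat\BL_\a$ be any self-adjoint extension of
$\BL^\bullet_\a$.

\noindent 1) The essential spectrum of $\hat\BL_\a$ is $[0,\infty)$.

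\noindent 2) The a.c. spectrum of $\hat\BL_\a$ is $[0,\infty)$ and has
the same multiplicity function as that of $\BL_0$.

\noindent 3) The negative spectrum of $\hat\BL_\a$ consists of
eigenvalues of finite multiplicity. It is unbounded from below and has
no limit points other than $-\infty$ and, possibly, $0$.

\noindent 4) For any fixed $t_0>0$, the number $n(t)$ of eigenvalues in
$(-t,-t_0)$, counted with multiplicities, is $O(t)$ as $t\to\infty$.
\end{thm}

\begin{rem}
With $O(t^{2+\vare})$, $\vare>0$, in place of $O(t)$, this is
\cite[Theorem 6.3]{RS}.
\end{rem}

\begin{proof}
Statements 1) and 2) follow from Proposition \ref{trace} with $\L=i$
and the two facts just recalled. Statement 3) follows from 1) and
Lemma \ref{unb}.

By 3), we can choose a regular point $\L\in(-t_0,0)$ of $\hat\BL_\a$.
At this point $\BR_0\ge0$, so $-\hat\BR_\a\le-\BK$. Let $\l_j$ be the
eigenvalues in $(-t,-t_0)$ and $\Psi_j$ the corresponding orthonormal
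eigenfunctions. Since $0<\L-\l_j<t$,
\[
\frac{n(t)}{t}\le\sum_j\frac1{\L-\l_j}
=-\sum_j(\hat\BR_\a\Psi_j,\Psi_j)
\le-\sum_j(\BK\Psi_j,\Psi_j)\le\|\BK\|_1 .
\]
The trace norm $\|\BK\|_1$ does not depend on $t$ and is finite by
Proposition \ref{trace}. This proves 4).
\end{proof}

\section{Two complements}\label{compl}

The exact deficiency indices played no part above. They were found to
be $(2,2)$ in \cite[Theorem 3.3]{RS}, with the help of the
Birkhoff -- Adams theorem. One can also obtain them by running the
summation \eqref{volt} forwards. Let $2\ka_nb_n=\a(Jb)_n$ for all $n$,
put $z_n=\sqrt n\,b_n$, and define $r_k$ as before. For $n>m\ge1$,
\[
z_n\sin\theta=z_{m+1}\sin(n-m)\theta-z_m\sin(n-m-1)\theta
+\sum_{m<k<n}r_k\sin(n-k)\theta .
\]
The modulus of the last sum is at most
$Cm^{-1}\max_{m\le j\le n}|z_j|$. Fixing a large $m$, we see that $z$
is bounded. By the symmetry used in Lemma \ref{key},
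$b_n=O(|n|^{-1/2})$ in both directions, so
$\sum|b_n|^2\|e_n\|^2<\infty$. Thus every solution $b$ gives an element
$V\sim\{\overline{b_ne_n}\}$ of the orthogonal complement in Lemma
\ref{defect}, and the dimension there is exactly two.

Two conjectures are made in \cite[Remark 6.4]{RS}. The first is the
asymptotics $n(t)\sim Ct^{1/2}$, which we do not address. The second is
an easy consequence of the results above.

\begin{prop}
The negative eigenvalues of $\hat\BL_\a$ do not accumulate at $0$.
\end{prop}

\begin{proof}
Let $\CD'$ be the set of $U\in\CD^\bullet_\a$ with $w_{-1}=w_0=w_1=0$.
On $\CD'$ the mode $n=0$ is decoupled from the others, and
$u_0\in H^2(\R)$. So the restriction of $\BL^\bullet_\a$ to $\CD'$ is
the orthogonal sum of a restriction of $-d^2/dx^2$ and of a densely
defined symmetric operator on the modes $n\ne0$. The latter commutes
with the conjugation and thus has a self-adjoint extension $\BH'$. Put
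$\BH=(-d^2/dx^2)\oplus\BH'$.

The resolvents of $\BH$ and $\hat\BL_\a$ at the point $i$ agree on
$(\BL^\bullet_\a-i)\CD'$. By Lemma \ref{defect}, their difference has
rank at most five. By Proposition \ref{trace}, the operator
$(\BH-i)^{-1}-(\BL_0-i)^{-1}$ is then compact. Weyl's theorem, applied
on the modes $n\ne0$, shows that the essential spectrum of $\BH'$ is
$[1,\infty)$. Hence the spectral subspace of $\BH$ for $(-1,0)$ is
finite-dimensional. The same holds for $\hat\BL_\a$, because a
perturbation of the resolvent of rank $r$ changes the dimension of the
spectral subspace for a bounded interval by at most $r$, see
\cite[section 9.3]{BS}.
\end{proof}

\end{document}
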